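\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\renewcommand{\P}{\mathbb P}

\title{Ramanujam's surface and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Seidel and Smith proved that no power of Ramanujam's contractible
surface $M$ embeds symplectically into a subcritical Stein manifold.
We give a short proof, valid for every exhausting plurisubharmonic
function on $M^m$. The surface $M$ is the complement of a cuspidal
curve in an affine surface. We write down a torus near the cusp, use
the maximum principle to see that it bounds no holomorphic disc in $M$,
and make it Lagrangian by a compactly supported change of K\"ahler
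potential. The existence of a disc on a displaceable Lagrangian
submanifold is the only input from pseudoholomorphic curve theory.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{ramanujam}, Ramanujam constructed a smooth affine surface $M$
which is contractible without being homeomorphic to $\R^4$. Its powers
$M^m$, $m \geq 2$, are diffeomorphic to Euclidean spaces. Seidel and
Smith \cite{seidel-smith} discovered that symplectic topology still
tells them apart from the standard $\R^{4m}$. This note gives a simpler
proof of their theorem, in the following form (see Section
\ref{sec:background} for the terminology).

\begin{theorem} \label{th:main}
Let $m \geq 1$, and let $\phi$ be any exhausting plurisubharmonic
function on $M^m$. Then $(M^m,-dd^c\phi)$ has no symplectic embedding
into a subcritical Stein manifold.
\end{theorem}

As in \cite{seidel-smith}, embeddings are between manifolds of equal
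dimension. Neither manifold is assumed to be complete or of finite
type. Theorem 1 of \cite{seidel-smith} is the case in which $\phi$ is
the sum, over the $m$ factors, of a particular function on $M$. Since
we allow any $\phi$, their answer to a question of Eliashberg follows
at once.

\begin{corollary} \label{th:cor}
No exhausting plurisubharmonic Morse function on $M^m$ has fewer than
three critical points.
\end{corollary}

We know of three earlier routes to these results. The original one
\cite{seidel-smith} resolves the singularities of a curve at infinity,
degenerates the resulting compactification of $M$, and obtains a
collapsing family of Lagrangian tori by parallel transport. Gromov
compactness shows that the least area of a holomorphic disc on these
tori tends to infinity. This is then compared with a displacement
energy, by means of Stein deformations and monotonicity estimates.
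Second, Seidel \cite[Section 5]{seidel} uses the same tori to show that
$M$ has nonzero symplectic cohomology, after which one can apply the
K\"unneth formula \cite{oancea}, Viterbo's restriction map
\cite{viterbo} and Cieliebak's vanishing theorem \cite{cieliebak}.
Third, Zhou \cite[Section 5]{zhou} deduces the nonvanishing of
symplectic cohomology from the log Kodaira dimension. That rests on
McLean's comparison of symplectic and algebraic uniruledness
\cite{mclean}, which is again proved by degeneration and compactness.
The last two routes give Floer-theoretic information which we do not
pursue here.

Our plan is that of Seidel and Smith. It was their idea to take a torus
near the cusp of the curve at infinity, to use the ampleness of the
other component of that curve to keep discs near the cusp, and to
conclude with Chekanov's theorem. The simplification comes from two
observations. First, removing only the ample component leaves an affine
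surface which contains the cusp as an \emph{interior} point. A
holomorphic disc whose boundary is close to the cusp therefore stays
close to it, whatever its area, by the maximum principle. Second, it is
enough for the torus to be Lagrangian for some K\"ahler potential
defined on a ball around the cusp, since an elementary patching lemma
transfers this property to the given symplectic structure. A single
torus,
\[
 \{\, |x| = r, \;\; |y^2-x^3| = r^3/2 \,\},
\]
then replaces the collapsing family. No resolution or degeneration is
needed, we take no limits of holomorphic curves, and there are no
energy estimates.

Section \ref{sec:background} collects three standard lemmas. Section
\ref{sec:discs} turns a Lagrangian submanifold without discs into an
embedding obstruction, and Section \ref{sec:cusp} constructs the torus.
Ramanujam's surface itself enters in Section \ref{sec:conclusion}.

\section{Background}\label{sec:background}

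We fix conventions and state the soft facts that we need. They are
proved in the Appendix.

For a smooth function $\phi$ on a complex manifold $(V,J_V)$, put
\[
 \theta_\phi = -d^c\phi = -d\phi \circ J_V, \qquad
 \omega_\phi = d\theta_\phi.
\]
We call $\phi$ \emph{plurisubharmonic} if $\omega_\phi$ is a K\"ahler
form (so strictness is included), and \emph{exhausting} if all the sets
$\{\phi \leq c\}$ are compact. If both hold, $(V,J_V,\phi)$ is a
\emph{Stein manifold}. A codimension zero embedding $i$ of one exact
symplectic manifold $(V,\theta)$ into another $(V',\theta')$ is
\emph{exact} if $i^*\theta' - \theta$ is an exact one-form. When
$H^1(V;\R) = 0$, every symplectic embedding is exact.

The first two lemmas are in the spirit of Eliashberg and Gromov's
comparison of plurisubharmonic functions \cite{eliashberg-gromov}.

\begin{lemma} \label{th:patch}
Let $(V,J_V,\phi)$ be a Stein manifold, and $\psi$ a plurisubharmonic
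function on a neighbourhood of $K = \{\phi \leq c\}$. There are
$\epsilon > 0$ and a plurisubharmonic function $\tilde\phi$ on $V$ such
that $\omega_{\tilde\phi} = \epsilon\,\omega_\psi$ near $K$, and
$\tilde\phi = \phi$ outside a compact set.
\end{lemma}

\begin{lemma} \label{th:moser}
If two plurisubharmonic functions $\phi,\tilde\phi$ on $V$ agree
outside a compact set, there is a diffeomorphism $g$ of $V$ such that
$g^*\theta_{\tilde\phi} - \theta_\phi$ is exact.
\end{lemma}

A Stein manifold $(N,J_N,\phi_N)$ of complex dimension $n$ is
\emph{subcritical} if $\phi_N$ is Morse and all its indices are at most
$n-1$. Let $N_0 = \{\phi_N \leq c\}$, where $c$ is a regular value. The
\emph{completion} $\hat N_0$ is the exact symplectic manifold obtained
by attaching to $N_0$ the cone $[0,\infty) \times \partial N_0$, with
one-form $e^t(\theta_{\phi_N}|\partial N_0)$. Its Liouville vector
field is $\nabla\phi_N$ on $N_0$ and $\partial_t$ on the cone. All our
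Hamiltonian diffeomorphisms are generated by compactly supported
functions. The next fact is due to Biran and Cieliebak
\cite{biran-cieliebak}.

\begin{lemma} \label{th:displace}
If $N$ is subcritical, there is a Hamiltonian diffeomorphism $g$ of
$\hat N_0$ with $g(N_0) \cap N_0 = \emptyset$.
\end{lemma}

\section{Lagrangian submanifolds without discs}\label{sec:discs}

Let $\D \subset \C$ be the closed unit disc. We use the following
theorem, which goes back to Gromov \cite{gromov}. As stated, it is the
qualitative part of Chekanov's theorem \cite{chekanov}; see also
\cite{oh}.

\begin{theorem} \label{th:gromov}
Let $(P,\theta_P)$ be an exact symplectic manifold without boundary.
Let $J$ be a compatible almost complex structure whose metric is
complete, with bounded sectional curvature and injectivity radius
bounded away from zero. If a closed Lagrangian submanifold $L \subset
P$ is disjoint from its image under some Hamiltonian diffeomorphism,
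there is a non-constant $J$-holomorphic map $(\D,\partial\D)
\rightarrow (P,L)$. \qed
\end{theorem}

On a completion $\hat N_0$, the conditions on the metric hold for every
compatible $J$ which is invariant under the Liouville flow outside a
compact set, because the time $t$ flow multiplies the metric there by
$e^t$.

To locate the disc we use a special case of the integrated maximum
principle of Abouzaid and Seidel \cite[Lemma 7.2]{abouzaid-seidel}.

\begin{lemma} \label{th:no-escape}
Let $(V,J_V,\phi)$ be a Stein manifold, and suppose that $U = \{\phi <
b\}$ is exactly embedded as an open subset of $(P,\theta_P)$. Let $J$
be a compatible almost complex structure on $P$ which equals $J_V$ on
$U$. Then any $J$-holomorphic map $u: \D \rightarrow P$ with
$u(\partial\D) \subset U$ has its image in $U$.
\end{lemma}

\begin{proof}
Consider $v = \phi \circ u$ on $u^{-1}(U)$, and choose a regular value
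$c$ with $\max_{\partial\D} v < c < b$. Since $\{\phi \leq c\}$ is
compact, hence closed in $P$, the set $\Sigma = \D \setminus \{v < c\}$
is a compact subsurface of the open disc, with boundary $\{v = c\}$.
Suppose that $\Sigma$ is nonempty. Then so is $\partial\Sigma$, because
$\D$ is connected. The outward normal $\nu$ of $\Sigma$ points into
$\{v<c\}$, so $\partial_\nu v < 0$. By Stokes' theorem and the
exactness of $\theta_P - \theta_\phi$ on $U$,
\[
 0 \leq \int_\Sigma u^*d\theta_P
 = \int_{\partial\Sigma} u^*\theta_\phi
 = -\int_{\partial\Sigma} d^c v
 = \int_{\partial\Sigma} \partial_\nu v \; ds < 0.
\]
This is absurd, so $\Sigma$ is empty.
\end{proof}

The case $\psi = \phi$ of the next statement is remarked on in
\cite[Section 3]{seidel-smith}. For us it matters that $\psi$ is
arbitrary. (The condition of being Lagrangian for some K\"ahler form is
familiar from Duval and Sibony's work on rational convexity
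\cite{duval-sibony}.)

\begin{prop} \label{th:obstruction}
Let $(V,J_V,\phi)$ be a Stein manifold, and $L \subset V$ a nonempty
compact connected submanifold without boundary. Suppose that
\begin{itemize}
\item[(a)] $L$ is $\omega_\psi$-Lagrangian for some plurisubharmonic
function $\psi$ on $V$, not necessarily exhausting;
\item[(b)] every holomorphic map $(\D,\partial\D) \rightarrow (V,L)$ is
constant.
\end{itemize}
Then $(V,\theta_\phi)$ has no exact embedding into a subcritical Stein
manifold.
\end{prop}

\begin{proof}
Apply Lemma \ref{th:patch} to $\psi$ and a sublevel set of $\phi$
containing $L$. The resulting $\tilde\phi$ is exhausting, and $L$ is
$\omega_{\tilde\phi}$-Lagrangian. By Lemma \ref{th:moser} it suffices
to prove the conclusion for $\tilde\phi$. The complex structure has not
changed, so we may assume from the start that $L$ is
$\omega_\phi$-Lagrangian.

Suppose that $i: V \rightarrow N$ is an exact embedding, with $N$
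subcritical. Fix $b > \max_L \phi$, and a regular sublevel set $N_0
\subset N$ whose interior contains the compact set $i(\{\phi \leq
b\})$. Choose a compatible almost complex structure $J$ on $\hat N_0$
which equals $i_*J_V$ near that set and is invariant under the
Liouville flow at infinity. By Lemma \ref{th:displace} and Theorem
\ref{th:gromov}, there is a non-constant $J$-holomorphic disc $u$ with
boundary on $i(L)$. By Lemma \ref{th:no-escape}, it lies in $i(\{\phi <
b\})$. Then $i^{-1} \circ u$ contradicts (b).
\end{proof}

\section{Tori near a cusp}\label{sec:cusp}

We start in $\C^2$, with the polynomial $f(x,y) = y^2 - x^3$. For
$r>0$ let
\[
 L_r = \{\, |x| = r, \;\; |f| = r^3/2 \,\}
 \subset \C^2 \setminus f^{-1}(0).
\]
On this set $r^3/2 \leq |y|^2 \leq 3r^3/2$. In particular, $L_r$ lies
in any given neighbourhood of the origin once $r$ is small. The map
$(x,f): \C^2 \rightarrow \C^2$ is a double cover ramified along $\{y =
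0\}$, so $L_r$ is an unramified double cover of a product of two
circles. If $x$ goes once around its circle with $f$ fixed, then $y^2$
winds three times around zero and $y$ changes sign. Hence $L_r$ is
connected, and is a torus.

\begin{lemma} \label{th:lagrangian}
There is a plurisubharmonic function $\psi_r$ on $\C^2$ such that $L_r$
is $\omega_{\psi_r}$-Lagrangian.
\end{lemma}

\begin{proof}
Take a smooth function $\beta: \C \rightarrow \R$ whose Laplacian is
nonnegative, positive at $0$, and supported in $\{|y|^2 < r^3/2\}$; for
instance, convolve $\log|y|$ with a bump function. Put
\[
 \psi_r = |x|^2 + |f|^2 + \beta(y).
\]
Its Levi form is $|dx|^2 + |df|^2 + \frac14 (\Delta\beta)\,|dy|^2$. The
sum of the first two terms is positive definite where $y \neq 0$, and
the sum of the first and third is positive definite where $y = 0$. Near
$L_r$ we have $\omega_{\psi_r} = 2\sqrt{-1}\,(dx \wedge d\bar x + df
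\wedge d\bar f)$. Both summands vanish on $L_r$, since $x$ and $f$ map
it to circles.
\end{proof}

\begin{lemma} \label{th:local}
Every holomorphic map $u: (\D,\partial\D) \rightarrow (\C^2 \setminus
f^{-1}(0),L_r)$ is constant.
\end{lemma}

\begin{proof}
The function $f \circ u$ has no zeros, and has modulus $r^3/2$ on
$\partial\D$. By the maximum principle for it and its reciprocal, it is
a constant $a$. Moreover, $|x \circ u| \leq r$ by the maximum
principle. So $u$ maps $(\D,\partial\D)$ to $(F,\partial F)$, where
\[
 F = \{\, y^2 = x^3 + a, \;\; |x| \leq r \,\}.
\]
As $0 < |a| < r^3$, this surface is a double cover of a disc, branched
at three interior points. It therefore has genus one and a single
boundary circle. That circle is the commutator of two generators of the
free group $\pi_1(F)$, and so has infinite order. Since
$u|\partial\D$ is null-homotopic in $F$, it has degree zero as a map to
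$\partial F$. Stokes' theorem gives $\int_\D u^*\omega_{\psi_r} = 0$,
and $u$ is constant.
\end{proof}

We say that a curve $C$ in a smooth complex surface has a \emph{cusp}
at $p$ if $C = \{y^2 = x^3\}$ in some holomorphic chart centred at $p$.

\begin{prop} \label{th:torus}
Let $A \subset \C^k$ be a smooth affine surface, and $C \subset A$ an
algebraic curve with a cusp. Then $V = A \setminus C$ contains a torus
$L$ with properties {\rm (a)} and {\rm (b)} of Proposition
\ref{th:obstruction}.
\end{prop}

\begin{proof}
Let $p$ be the cusp. The function $\rho(z) = |z-p|^2$ is exhausting and
plurisubharmonic on $A$. Choose $c>0$ so small that $B = \{\rho \leq
c\} \subset A$ lies in a chart as above. Then choose $r$ so small that,
in this chart, $L = L_r$ lies in $B$.

Apply Lemma \ref{th:patch} to $A$, $\rho$ and the function $\psi_r$ of
Lemma \ref{th:lagrangian}, which is defined near $B$. This gives a
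plurisubharmonic function on $A$ for which $L$ is Lagrangian.
Restricting it to $V$ proves (a).

If $u: (\D,\partial\D) \rightarrow (V,L)$ is holomorphic, then $\rho
\circ u$ is subharmonic and at most $c$ on $\partial\D$. Hence $u(\D)
\subset B \setminus C$, and Lemma \ref{th:local} proves (b).
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Ramanujam's surface is defined as follows \cite{ramanujam}. One starts
with a cuspidal cubic and a smooth conic in $\P^2$ which meet at
exactly two smooth points of the cubic, transversally at one point $q$
and to order five at the other. Let $X$ be the blowup of $\P^2$ at $q$,
let $S'$ be the proper transform of the conic, and let $S''$ be that of
the cubic. Then $M = X \setminus (S' \cup S'')$, and Ramanujam proved
that it is contractible.

The linear system of conics through $q$ embeds $X$ into $\P^4$ as the
cubic scroll, and $S'$ is a hyperplane section. Thus $A = X \setminus
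S'$ is a smooth affine surface in $\C^4$. The cusp of the cubic does
not lie on the conic, so the curve $C = S'' \cap A$ has a cusp, and
$M = A \setminus C$.

\begin{proof}[Proof of Theorem \ref{th:main}]
Proposition \ref{th:torus} provides a plurisubharmonic function $\psi$
on $M$, and an $\omega_\psi$-Lagrangian torus $L \subset M$ bounding
only constant holomorphic discs. The torus $L^m \subset M^m$ is
Lagrangian for the potential $\psi(z_1) + \cdots + \psi(z_m)$. A
holomorphic disc in $(M^m,L^m)$ is constant, since each of its $m$
components is. By Proposition \ref{th:obstruction},
$(M^m,\theta_\phi)$ has no exact embedding into a subcritical Stein
manifold. As $M^m$ is contractible, any symplectic embedding would be
exact.
\end{proof}

\begin{proof}[Proof of Corollary \ref{th:cor}]
Suppose that $\phi$ is such a function with at most two critical
points. Their number is odd, because $M^m$ has Euler characteristic
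one, so the minimum is the only critical point. Then $\phi$ makes $M^m$
subcritical, and the identity map contradicts Theorem \ref{th:main}.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{th:patch}]
Choose $c < c_1 < c_2$ such that $\{\phi \leq c_2\}$ lies in the open
set on which $\psi$ is defined. Let $\chi$ be a cutoff function,
compactly supported in that open set and equal to $1$ near $\{\phi \leq
c_2\}$. Let $h: \R \rightarrow \R$ be a smooth convex function which is
constant on $(-\infty,c_1]$ and satisfies $h(t) = t$ for $t \geq c_2$.
Since $h',h'' \geq 0$, the form $\omega_{h(\phi)}$ is semipositive. Put
\[
 \tilde\phi = h(\phi) + \epsilon\chi\psi.
\]
On $\{\phi \leq c_2\}$ we have $\omega_{\tilde\phi} \geq
\epsilon\,\omega_\psi > 0$, and $\omega_{\tilde\phi} =
\epsilon\,\omega_\psi$ where $\phi < c_1$. On $\{\phi \geq c_2\}$ we
have $\omega_{\tilde\phi} = \omega_\phi + \epsilon\,\omega_{\chi\psi}$,
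which is positive for small $\epsilon$ because $\chi\psi$ has compact
support. Outside that of $\chi$, $\tilde\phi = \phi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{th:moser}]
This is Moser's argument. Let $\theta_t = (1-t)\theta_\phi +
t\theta_{\tilde\phi}$ for $t \in [0,1]$. Each $d\theta_t$ is K\"ahler,
so the equation $d\theta_t(\xi_t,\cdot) = \theta_\phi -
\theta_{\tilde\phi}$ defines vector fields $\xi_t$, supported in a
fixed compact set. Their flow $g_t$ satisfies
$\frac{d}{dt}\, g_t^*\theta_t = d\big(g_t^*(\theta_t(\xi_t))\big)$.
Take $g = g_1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{th:displace}]
Let $\ell^t$ be the Liouville flow on $\hat N_0$. As $t \rightarrow
\infty$, the sets $\ell^{-t}(N_0)$ decrease to a compact set $Z$. This
is the union of the stable manifolds, for $\nabla\phi_N$, of the
finitely many critical points in $N_0$. Each of them has dimension at
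most $n-1$.

Choose compactly supported functions $H_1,\dots,H_k$ whose Hamiltonian
vector fields span the tangent space of $\hat N_0$ at every point of
$Z$. For $s \in \R^k$, let $g_s$ be the time one map of $\sum_j
s_jH_j$. There is an open ball $Q$ around $0 \in \R^k$ on which $s
\mapsto g_s(z)$ is a submersion for every $z \in Z$. For any two of our
stable manifolds $Z',Z''$, the set
\[
 \{\, (s,z',z'') \in Q \times Z' \times Z'' \;:\; g_s(z') = z'' \,\}
\]
is thus a manifold of dimension at most $k + 2(n-1) - 2n < k$, and its
projection to $Q$ has measure zero. So $g_s(Z) \cap Z = \emptyset$ for
some $s$. By compactness, $g_s$ also displaces $\ell^{-t}(N_0)$ from
itself for large $t$. Since $\ell^t$ multiplies the symplectic form by
a constant, $g = \ell^t \circ g_s \circ \ell^{-t}$ is Hamiltonian, and
it displaces $N_0$.
\end{proof}

\end{document}
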